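\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\DE}{D(\mathcal{E})}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title{\bf A Short Proof of the Fukushima Type Decomposition for Semi-Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a quasi-regular semi-Dirichlet form $(\cE,\DE)$, its
Markov process $X$, and a function $u\in\DE_{loc}$. Chen, Ma and Sun proved
that, after removal of the jumps of size greater than one,
$\tilde u(X_t)-\tilde u(X_0)$ is in a unique way the sum of a locally square
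integrable martingale additive functional and a continuous local additive
functional of zero quadratic variation. They assumed an estimate for products
of bounded elements of $\DE$. We give a short proof of their theorem, including
its energy assertions, and show that the assumption always holds.
\end{abstract}

\section{Introduction}

\noindent Throughout, $(\cE,\DE)$ is a quasi-regular semi-Dirichlet form on
$L^2(E;m)$ and $X=(X_t)_{t\ge0}$ is its Markov process. Given $u\in\DE_{loc}$
with quasi-continuous version $\tilde u$, write
$\Delta u(X_s):=\tilde u(X_s)-\tilde u(X_{s-})$ and
$$
A^{[u]}_t:=\tilde u(X_t)-\tilde u(X_0),\qquad
F^{[u]}_t:=\sum_{0<s\le t}\Delta u(X_s)1_{\{|\Delta u(X_s)|>1\}}.
$$
Our subject is the decomposition
\begin{equation}\label{dec}
A^{[u]}_t=Y^{[u]}_t+Z^{[u]}_t+F^{[u]}_t,
\end{equation}
in which $Y^{[u]}$ is a locally square integrable martingale additive
functional (MAF in short) and $Z^{[u]}$ is a continuous local additive
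functional (AF in short) of zero quadratic variation.

For a symmetric Dirichlet form and $u\in\DE$, Fukushima \cite{Fu79} split
$A^{[u]}$ into a MAF of finite energy and a continuous AF of zero energy; see
\cite{FOT}, and \cite{MR92} for non-symmetric Dirichlet forms. Functions in
$\DE_{loc}$ for non-local forms were studied by Kuwae \cite{Ku10} and by Walsh
\cite{Wa}, who separated the large jumps.

For a semi-Dirichlet form the measure $m$ need not be excessive, and the
classical energy is no longer suitable. Ma, Ma and Sun \cite{MMS} treated local
forms by weighting the energy with a co-excessive function, and Oshima
\cite{Os} treated bounded $u\in\DE$ for regular forms. Ma, Sun and Wang
\cite{MSW} treated $u\in\DE_{loc}$ under a condition (S) on its jumps. Chen, Ma
and Sun \cite[Theorem 2.2]{CMS} then obtained (\ref{dec}) for every
$u\in\DE_{loc}$. Each of these four works puts an extra hypothesis on the form
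(cf. the discussion in \cite[Section 2.2]{BC}). In \cite{MSW,CMS} the
hypothesis is that, along an exhausting sequence of quasi-open sets $V_n$,
bounded $v,w\in\DE$ vanishing off $V_n$ satisfy $vw\in\DE$ and
\begin{equation}\label{assum}
\cE(vw,vw)\le C_n(\|v\|_\infty+\|w\|_\infty)\,\bigl(\cE_1(v,v)+\cE_1(w,w)\bigr),
\end{equation}
where $C_n$ is a locally bounded function.

The proof in \cite{CMS} rests on \cite{MMS,MSW}. It first decomposes AFs of
each part process $X^{V_n}$, using a Hilbert space of MAFs and the Revuz
correspondence. It then pastes the continuous martingale parts across
different filtrations. The discontinuous part is built separately, from
estimates on the jumping and killing measures of the part forms.

In Section 2 we prove the theorem without these steps and without
(\ref{assum}). There are three points.
\begin{itemize}
\item The square of a bounded function is an integral of its truncations.
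Hence (\ref{assum}) is always true, with $V_n=E$.
\item For bounded $v\in\DE$ we can therefore run the resolvent approximation on
$X$ itself. One excessive function controls the convergence from quasi-every
starting point and supplies the localizing sets.
\item Up to the exit time of such a set, $A^{[u]}-F^{[u]}$ differs from some
$A^{[v]}$, with $v$ bounded, by locally finitely many bounded jumps. Only these
have to be compensated.
\end{itemize}
Section 3 records two consequences.

Several ingredients are borrowed. The resolvent approximation is Fukushima's.
The weighted energy, the identity in (\ref{qA}) and the use of uniqueness for
pasting come from \cite{MMS}. The interval $I(\zeta)$ comes from \cite{MSW},
and compensation of the exit jump appears in \cite{CMS}. Formula (\ref{RV})
expresses the energy through the regularized quadratic variation of Russo and
Vallois \cite{RV}. A Fatou argument similar to the one for (\ref{fatou}) is
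used in \cite[Section 3]{LY}. Writing a convex function as an integral of the
functions $(r-a)^+$ is classical, but we have not seen it applied to
(\ref{assum}).

\section{Decomposition of $\tilde u(X_t)-\tilde u(X_0)$ without the Product Assumption}

Here $E$ is a metrizable Lusin space and $m$ is a $\sigma$-finite Borel
measure. We write $T_t,G_\alpha$ for the semigroup and resolvent of the form,
$\hat T_t,\hat G_\alpha$ for their adjoints, and $P_t,R_\alpha$ for the kernels
of $X$. The process is properly associated with the form: for bounded
$f\in L^2(E;m)$, $P_tf$ and $R_\alpha f$ are quasi-continuous versions of
$T_tf$ and $G_\alpha f$. As in \cite{CMS}, local compactification
(\cite[Theorem VI.1.6]{MR92}, \cite[Theorem 3.5]{HMS}) lets us take $X$ to be a
Hunt process, with lifetime $\zeta$.

Functions vanish at the cemetery, and elements of $\DE_{loc}$ are identified
with quasi-continuous Borel versions. Exceptional sets are $m$-polar, and each
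lies in one whose complement is invariant for $X$. We discard such sets as they
arise. Thus ``a.s.'' and ``martingale'' refer to $P_x$ for q.e. $x$, and
$\sup_x$ is taken off an exceptional set.

Put $\|w\|:=\cE_1(w,w)^{1/2}$. By the sector condition there is a $K$ such that
$|\cE(v,w)|$ and $|\cE_1(v,w)|$ are at most $K\|v\|\,\|w\|$. Fix
$\phi\in L^1(E;m)$ with $0<\phi\le1$, and let $h:=R_1\phi$ and
$\hat h:=\hat G_1\phi$. For a quasi-open set $V$, let
$\tau_V:=\inf\{t>0\,|\,X_t\notin V\}$. A superscript $V$ refers to the part
process $X^V$ or to the part form. Set
$$
\bar h^V:=\hat G^V_1\phi,\qquad
\bar h^{V,*}:=e^{-2}\hat T^V_1\hat G^V_2\phi\le\bar h^V .
$$
For a process $B$, write $B^\tau_t:=B_{t\wedge\tau}$ and, when the limits
exist,
$$
e^V(B):=\lim_{t\downarrow0}\frac1{2t}E_{\bar h^V\cdot m}[B_{t\wedge\tau_V}^2],
\qquad
e^{V,*}(B):=\lim_{t\downarrow0}\frac1{2t}E_{\bar h^{V,*}\cdot m}[B_{t\wedge\tau_V}^2].
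$$
We say that $B$ has zero quadratic variation if, for every $T>0$,
\begin{equation}\label{qv}
\sum_{k=0}^{[T/\varepsilon]}(B_{(k+1)\varepsilon}-B_{k\varepsilon})^2
\longrightarrow0\quad\mbox{in $P_m$-measure as }\varepsilon\downarrow0.
\end{equation}

Let $\Theta$ be the family of increasing sequences of quasi-open sets with
union $E$ q.e. Then $u\in\DE_{loc}$ means that $u=u_n$ a.e. on $V_n$ for some
$\{V_n\}\in\Theta$ and $\{u_n\}\subset\DE$. Let
$I(\zeta):=\lb0,\zeta\lb\,\cup\,\lb\zeta_i\rb$, where $\zeta_i$ is the totally
inaccessible part of $\zeta$. A local AF is defined like an AF, except that
$B_{s+t}=B_s+B_t\circ\theta_s$ is required only for $s+t<\zeta$. Two local AFs
are equivalent if they agree a.s. before $\zeta$. The classes in the theorem
are those of \cite{CMS}:
\begin{itemize}
\item $\cM^{I(\zeta)}_{loc}$ consists of the local AFs that are locally square
integrable martingales on $I(\zeta)$ \cite[Definition 8.19]{HWY}. Stopping one
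at a time $\tau$ with $\lb0,\tau\rb\subset I(\zeta)$ gives a local martingale.
\item $\cL_c$ consists of the local AFs $Z$ such that, for some
$\{E_n\}\in\Theta$, each $Z^{\tau_{E_n}}$ is continuous and has zero quadratic
variation.
\item $\dot\cM^V$ consists of the square integrable, mean zero AFs $M$ of $X^V$
with $e^V(M)<\infty$.
\item $\dot\cM_{loc}$ consists of the local AFs that agree on each
$\lb0,\tau_{E_n}\rb$ with an element of $\dot\cM^{V_n}$, for some
$\{E_n\},\{V_n\}\in\Theta$ with $E_n\subset V_n$.
\end{itemize}

The following is \cite[Theorem 2.2]{CMS} with the hypothesis (\ref{assum})
deleted.

\begin{thm}\label{main}
Let $(\cE,\DE)$ be any quasi-regular semi-Dirichlet form and let
$u\in\DE_{loc}$.

(i) There are $Y^{[u]}\in\cM^{I(\zeta)}_{loc}$ and $Z^{[u]}\in\cL_c$ such that
(\ref{dec}) holds for all $t\ge0$, $P_x$-a.s. for q.e. $x$. They are unique up
to equivalence, and the continuous part of $Y^{[u]}$ lies in $\dot\cM_{loc}$.

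(ii) There is $\{E_n\}\in\Theta$ such that, for all $n$, all $t\ge0$ and q.e.
$x$, the process $Y^{[u]}_{\cdot\wedge\tau_{E_n}}$ is a square integrable
$P_x$-martingale and $E_x[(Z^{[u]}_{t\wedge\tau_{E_n}})^2]<\infty$. Moreover,
$e^{E_n,*}(Y^{[u]})<\infty$ and $e^{E_n,*}(Z^{[u]})=0$.
\end{thm}

All functionals are constant from time $\zeta$ on. When $\zeta\notin I(\zeta)$,
the series $F^{[u]}_\zeta$ may diverge and the classes above do not restrict
the values at $\zeta$. In that case we give $F^{[u]}_\zeta$ any conventional
value if it diverges, put $Y^{[u]}_\zeta:=0$, and define $Z^{[u]}_\zeta$ by
(\ref{dec}). So we only have to work on $I(\zeta)$.

We use the following general facts. For the potential theory behind
(P2)--(P5), see \cite{MOR,Fi,Ku08}.

\begin{itemize}
\item[(P1)] Let $v,w\in\DE$ and $a\ge0$. Then $w\wedge a\in\DE$ and
$\cE(w\wedge a,w-w\wedge a)\ge0$; this is the semi-Dirichlet property. Also
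$\|\alpha G_\alpha v-v\|\to0$ as $\alpha\to\infty$
\cite[Theorem I.2.13]{MR92}, and $t^{-1}(v-T_tv,w)\to\cE(v,w)$ as
$t\downarrow0$ \cite[Theorem 3.4]{AFRS}.

\item[(P2)] Call $\{V_n\}\in\Theta$ \emph{admissible} if
$I(\zeta)=\bigcup_n\lb0,\tau_{V_n}\rb$ a.s. Admissible sequences exist, and
they stay admissible after termwise intersection with any member of $\Theta$
\cite[Proposition 2.4]{MSW}.

\item[(P3)] If $f$ is quasi-continuous, then $\{\{|f|<n\}\}_n\in\Theta$, and
a.s. $f(X_t)$ is right continuous on $I(\zeta)$ with left limits $f(X_{t-})$.
If $f=0$ a.e. on a quasi-open set, then $f=0$ q.e. there. If $\|w_k\|\to0$,
then a subsequence tends to $0$ quasi-uniformly. Along it, by (P2), a.s.
$w_k(X)\to0$ uniformly on compact subintervals of $I(\zeta)$.

\item[(P4)] Let $U$ be $1$-excessive and finite a.e. Then $U$ is finite q.e.
The excessive function $U\wedge nh$ is dominated by an element of $\DE$, so it
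belongs to $\DE$ and is quasi-continuous. As $0<h\le1$, the sets $\{U<nh\}$
form a member of $\Theta$, and $U<n$ on the $n$th one.

\item[(P5)] For quasi-open $V$, the process $X^V$ is associated with the part
form. Moreover $\tau_V=0$ $P_x$-a.s. for q.e. $x\notin V$, $\bar h^V>0$ a.e. on
$V$, and $\hat T^V_s\bar h^V\le e^s\bar h^V\le e^s\hat h$.

\item[(P6)] If $M$ is a square integrable MAF, then $\langle M\rangle$ can be
taken to be a positive continuous AF and the continuous part $M^c$ to be a MAF.
There is a L\'evy system $(\Pi,H)$: for Borel $\beta\ge0$ vanishing on the
diagonal, the compensator of $\sum_{s\le t}\beta(X_{s-},X_s)$ is the continuous
functional $\int_0^t\!\int\beta(X_s,y)\Pi(X_s,dy)\,dH_s$. See \cite{CJPS} or
\cite[Section A.3]{FOT}.
\end{itemize}

Our local AFs will arise as limits, in the usual way. Suppose that a.s., on
each compact subinterval of $I(\zeta)$, the processes $B^k$ are additive for
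large $k$ and converge uniformly. The set of paths with this property is stable
under shifts, so it serves as a defining set. Hence $\lim_kB^k$ is a local AF,
additive on all of $I(\zeta)$.

We need four lemmas. The first shows that (\ref{assum}) always holds. Let
$\DE_b$ be the set of bounded elements of $\DE$.

\begin{lem}\label{alg}
If $v,w\in\DE_b$, then $vw\in\DE$ and
\begin{align*}
\|w^2\|&\le4(1+K)\|w\|_\infty\|w\|,\\
\|vw\|&\le2(1+K)(\|v\|_\infty+\|w\|_\infty)(\|v\|+\|w\|).
\end{align*}
\end{lem}

\begin{proof}
Let $a\ge0$. By (P1) and $(w\wedge a)(w-w\wedge a)\ge0$,
$$
\|w\wedge a\|^2\le\cE_1(w\wedge a,w)\le K\|w\wedge a\|\,\|w\|.
$$
So $(w-a)^+=w-w\wedge a$ has norm at most $(1+K)\|w\|$, and the same holds for
$(-w-a)^+$. Now
$$
w^2=2\int_0^{\|w\|_\infty}\bigl[(w-a)^++(-w-a)^+\bigr]\,da .
$$
The lower Riemann sums converge to $w^2$ in $L^2$ and have norm at most
$4(1+K)\|w\|_\infty\|w\|$. Weak compactness in $\DE$ gives $w^2\in\DE$ with
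this bound. Finally, use $4vw=(v+w)^2-(v-w)^2$.
\end{proof}

Put $\rho:=\hat h\wedge1\in\DE_b$ and
$q(B):=\limsup_{t\downarrow0}t^{-1}E_{\rho\cdot m}[B_t^2]$. For $w\in\DE_b$ we
have $E_x[(A^{[w]}_t)^2]=\bigl(2w(w-P_tw)-(w^2-P_tw^2)\bigr)(x)$. Therefore
(P1) and Lemma \ref{alg} give
\begin{equation}\label{qA}
q(A^{[w]})=2\cE(w,w\rho)-\cE(w^2,\rho)\le c\,(1+\|w\|_\infty)(1+\|w\|)\,\|w\|,
\end{equation}
with $c$ independent of $w$.

Next let $V$ be quasi-open and $\tau=\tau_V$. Let $(g,\gamma(s))$ be either
$(\bar h^V,e^{-s})$ or $(\bar h^{V,*},e^{-2s}1_{\{s\ge1\}})$. Then
$g=\int_0^\infty\gamma(s)\hat T^V_s\phi\,ds$. By the Markov property, every
random variable $\xi\ge0$ satisfies
\begin{equation}\label{occ}
E_{g\cdot m}[\xi]=E_{\phi\cdot m}\int_0^\tau\gamma(s)\,\xi\circ\theta_s\,ds .
\end{equation}
In particular $g$ is integrable. Taking $V=E$, so are $\hat h$ and $\rho$.

By a \emph{$V$-functional} we mean an adapted right continuous process $B$ with
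$B_0=0$, $B=B^\tau$ and $B_{s+t}=B_s+1_{\{s<\tau\}}B_t\circ\theta_s$. For such
a process (\ref{occ}) reads
\begin{equation}\label{RV}
E_{g\cdot m}[B_t^2]=E_{\phi\cdot m}\int_0^\infty\gamma(s)(B_{s+t}-B_s)^2\,ds .
\end{equation}

\begin{lem}\label{energy}
Let $B$ be a $V$-functional.

(a) If $B$ is a martingale and $\kappa:=\sup_xE_x[B_1^2]<\infty$, then
$E_x[B_t^2]\le\kappa(1+t)$. The limits $e^V(B)$ and $e^{V,*}(B)$ exist and are
at most $\kappa\int\phi\,dm$.

(b) If $B$ is continuous and increasing and $\kappa:=\sup_xE_x[B_1]<\infty$,
then $E_x[B_t^2]\le2\kappa^2(1+t)^2$ and $e^V(B)=0$.

(c) If $m(V)<\infty$ and $e^V(B)=0$, then $B$ has zero quadratic variation.
\end{lem}

\begin{proof}
(a) The first bound follows from the Markov property at integer times. The
function $a(t):=E_{\phi\cdot m}[B_t^2]$ is increasing and right continuous. By
(\ref{RV}), orthogonality of increments, Fubini's theorem and dominated
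convergence,
$$
\frac1tE_{g\cdot m}[B_t^2]
=\int_{(0,\infty)}\Bigl(\frac1t\int_{(r-t)^+}^r\gamma(s)\,ds\Bigr)da(r)
\longrightarrow\int_{(0,\infty)}\gamma(r-)\,da(r).
$$
The limit is at most $\int_0^\infty e^{-r}a(r)\,dr\le2\kappa\int\phi\,dm$.

(b) The Markov property gives $E_x[B_t]\le\kappa(1+t)$, and then
$$
E_x[B_t^2]=2E_x\int_0^t(B_t-B_s)\,dB_s
\le2E_x\int_0^tE_{X_s}[B_t]\,dB_s\le2\kappa^2(1+t)^2 .
$$
For $t\le1$ and an integer $j\ge0$,
$$
\frac1t\int_j^{j+1}(B_{s+t}-B_s)^2\,ds
\le B_{j+2}\max_{s\le j+1}(B_{s+t}-B_s)\le B_{j+2}^2 .
$$
The middle term tends to $0$ with $t$, and
$\sum_je^{-j}E_{\phi\cdot m}[B_{j+2}^2]<\infty$. Apply dominated convergence in
(\ref{RV}).

(c) By the Markov property and (P5), the sum in (\ref{qv}) has
$P_{\bar h^V\cdot m}$-integral at most
$(1+T/\varepsilon)\,e^TE_{\bar h^V\cdot m}[B_\varepsilon^2]$, which tends to
$0$. This gives convergence in $P_m$-measure, because $\bar h^V>0$ a.e. on $V$,
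$m(V)<\infty$, and $B=0$ for a.e. starting point outside $V$.
\end{proof}

\begin{lem}\label{bdd}
Let $v\in\DE_b$. There are local AFs $M^{[v]}$, $M^{[v],c}$, $N^{[v]}$, additive
on $I(\zeta)$, and a $1$-excessive function $U$ with $\int U\phi\,dm<\infty$,
with the following properties. On $I(\zeta)$, $N^{[v]}$ is continuous and
$A^{[v]}=M^{[v]}+N^{[v]}$. If $V$ is a quasi-open set on which $\hat h$ and $U$
are bounded, and $\tau=\tau_V$ satisfies $\lb0,\tau\rb\subset I(\zeta)$, then
$(M^{[v]})^\tau$ is a martingale with continuous part $(M^{[v],c})^\tau$, and
$$
\sup_xE_x\bigl[(M^{[v]}_{1\wedge\tau})^2\bigr]<\infty,\qquad e^V(N^{[v]})=0 .
$$
\end{lem}

\begin{proof}
By (P1) and (P3), choose $\alpha_k\uparrow\infty$ so that
$v_k:=\alpha_kR_{\alpha_k}v$ and $w_k:=v-v_k$ satisfy $\|w_k\|\le4^{-k}$ and
a.s. $w_k(X)\to0$ uniformly on compact subintervals of $I(\zeta)$. Note that
$|v_k|\le\|v\|_\infty$. Put $v_0:=0$, $M^0:=0$ and, for $k\ge1$,
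$$
N^k_t:=-\alpha_k\int_0^tw_k(X_s)\,ds,\qquad M^k:=A^{[v_k]}-N^k .
$$
By Dynkin's formula, $M^k$ is a square integrable MAF. Let $D^k:=M^{k+1}-M^k$.
Since $N^k_t=O(t)$ uniformly and $\rho$ is integrable, (\ref{qA}) gives
$$
q(D^k)=q(A^{[v_{k+1}-v_k]})\le c'\,4^{-k},\qquad k\ge0 .
$$

\emph{The function $U$.} Let $\psi:=1/(1\vee\hat h)$ on $E$, so that
$\rho=\psi\hat h$. By (\ref{occ}) with $V=E$ and Fubini's theorem,
\begin{align*}
\frac1tE_{\rho\cdot m}[(D^k_t)^2]
&=\frac1tE_{\phi\cdot m}\int_0^\infty e^{-s}\psi(X_s)
  \bigl(\langle D^k\rangle_{s+t}-\langle D^k\rangle_s\bigr)\,ds\\
&=E_{\phi\cdot m}\int_0^\zeta\Bigl(\frac1t\int_{(r-t)^+}^re^{-s}\psi(X_s)\,ds\Bigr)
  d\langle D^k\rangle_r .
\end{align*}
By (P3), the inner average tends to $e^{-r}\psi(X_r)$ for all but countably
many $r<\zeta$. As $\langle D^k\rangle$ is continuous, Fatou's lemma yields
\begin{equation}\label{fatou}
E_{\phi\cdot m}\int_0^\infty e^{-r}\psi(X_r)\,d\langle D^k\rangle_r\le q(D^k).
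\end{equation}
Hence the $1$-excessive function
$$
U(x):=\sum_{k\ge0}2^kE_x\int_0^\infty e^{-r}\psi(X_r)\,d\langle D^k\rangle_r
$$
satisfies $\int U\phi\,dm\le2c'$.

\emph{Convergence.} Let $V$ be as in the statement, with $\hat h,U\le b$ on $V$
and $b\ge1$. Then $\psi\ge1/b$ on $V$, and $\tau=0$ for starting points outside
$V$. Therefore
\begin{equation}\label{geo}
\sup_xE_x[(D^k_{t\wedge\tau})^2]
=\sup_xE_x[\langle D^k\rangle_{t\wedge\tau}]\le b^2e^t\,2^{-k}.
\end{equation}
By Doob's inequality, $M^k$ converges uniformly on $[0,t\wedge\tau]$, both a.s.
and in $L^2(P_x)$. So does $M^{k,c}$, since
$\langle D^{k,c}\rangle\le\langle D^k\rangle$. By (P2)--(P4), there is an
admissible sequence of such sets $V$. Hence
$$
M^{[v]}:=\lim_kM^k,\qquad M^{[v],c}:=\lim_kM^{k,c},\qquad
N^{[v]}:=A^{[v]}-M^{[v]}=\lim_kN^k
$$
are local AFs, and $N^{[v]}$ is continuous on $I(\zeta)$. The assertions about
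$(M^{[v]})^\tau$ follow from (\ref{geo}). So does
\begin{equation}\label{tail}
\sup_xE_x\bigl[(M^{[v]}-M^k)_{1\wedge\tau}^2\bigr]\longrightarrow0 .
\end{equation}

\emph{Zero energy.} Write $N^{[v]}=N^k-(M^{[v]}-M^k)+A^{[w_k]}$. We have
$e^V(N^k)=0$, and $e^V(M^{[v]}-M^k)\to0$ by (\ref{tail}) and Lemma
\ref{energy}(a). For the last term, distinguish $t<\tau$ from $\tau\le t$. In
the first case use $\bar h^V\le b\rho$ on $V$. In the second use (\ref{occ}),
where only $s\in[\tau-t,\tau)$ contributes. This gives
$$
\limsup_{t\downarrow0}\frac1tE_{\bar h^V\cdot m}\bigl[(A^{[w_k]}_{t\wedge\tau})^2\bigr]
\le b\,q(A^{[w_k]})
+4E_{\phi\cdot m}\Bigl[\sup_{s\le\tau}w_k(X_s)^2;\ \tau<\infty\Bigr].
$$
The right side tends to $0$ as $k\to\infty$, by (\ref{qA}) and bounded
convergence. Thus $e^V(N^{[v]})=0$.
\end{proof}

The last lemma will give both the pasting and the uniqueness.

\begin{lem}\label{uniq}
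Let $Z,Z'$ be continuous processes of zero quadratic variation, and let $V$ be
quasi-open. Suppose that $D:=(Z-Z')^{\tau_V}$ is a local martingale with
$D_0=0$, and that $D_{s+t}=D_s+D_t\circ\theta_s$ for $s+t<\tau_V$. Then $D=0$
a.s.
\end{lem}

\begin{proof}
Stopping deletes some terms of the sum in (\ref{qv}) and changes at most one
other term, which tends to $0$ by continuity. So the sums for $D$ tend to $0$
in $P_{\phi\cdot m}$-measure. They also converge to $\langle D\rangle_T$ in
$P_x$-probability. Hence $D=0$ $P_x$-a.s. for all $x$ outside an $m$-null Borel
set $O$. For $s>0$, the function $P_s1_O$ is quasi-continuous and vanishes
a.e., hence q.e. By the Markov property, for q.e. $x$ and every rational $s>0$,
$D$ is $P_x$-a.s. constant on $[s,\tau_V)$. Let $s\downarrow0$ and use
continuity.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} Assertion (i).}
By (P2) and (P3), there are an admissible $\{V_n\}$ and $u_n\in\DE$ such that
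$u=u_n$, $|u|<n$ and $\hat h<n$ on $V_n$. After truncation, $|u_n|\le n$
everywhere. Let $U_n$ be the function that Lemma \ref{bdd} gives for $u_n$.
Choose $c_n>0$ so small that $U:=\sum_nc_nU_n$ satisfies
$\int U\phi\,dm<\infty$, and put
$$
E_n:=V_n\cap\{1+U<nh\},\qquad\tau_n:=\tau_{E_n}.
$$
By (P4) applied to $1+U$, the sequence $\{E_n\}$ is admissible. Lemma \ref{bdd}
applies to $v=u_n$ and $V=E_n$. Also $m(E_n)\le m(h>1/n)<\infty$.

Define
\begin{align*}
\beta_n(x,y)&:=(u(y)-u(x))1_{\{|u(y)-u(x)|\le1\}}-(u_n(y)-u_n(x)),\\
S^n_t&:=\sum_{0<s\le t\wedge\tau_n}\beta_n(X_{s-},X_s).
\end{align*}
We have $|\beta_n|\le2n+1$. Before $\tau_n$ we have $u(X)=u_n(X)$, so for
$s<\tau_n$ the summand equals $-\Delta u_n(X_s)1_{\{|\Delta u_n(X_s)|>1\}}$.
Thus the sum is finite, and
\begin{equation}\label{compare}
(A^{[u]}-F^{[u]})^{\tau_n}=(A^{[u_n]})^{\tau_n}+S^n .
\end{equation}
Indeed, the two sides agree before $\tau_n$ and have the same jump at $\tau_n$.
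Since $u_n(X)$ and $M^{[u_n]}$ have the same jumps,
\begin{equation}\label{var}
\sup_xE_x\sum_{0<s\le1\wedge\tau_n}|\beta_n(X_{s-},X_s)|
\le2n+1+\sup_xE_x\bigl[(M^{[u_n]}_{1\wedge\tau_n})^2\bigr]<\infty .
\end{equation}

By (P6), the compensator of $S^n$ is $C^n:=C^{n,+}-C^{n,-}$, where
$$
C^{n,\pm}_t:=\int_0^{t\wedge\tau_n}\!\!\int\beta_n^\pm(X_s,y)\,\Pi(X_s,dy)\,dH_s .
$$
By (\ref{var}), both $C^{n,\pm}$ satisfy the hypothesis of Lemma
\ref{energy}(b). The martingale $S^n-C^n$ has finite variation, and its
quadratic variation is $\sum\beta_n^2\le(2n+1)\sum|\beta_n|$. Consider the
$E_n$-functionals
$$
Y^n:=(M^{[u_n]})^{\tau_n}+S^n-C^n,\qquad Z^n:=(N^{[u_n]})^{\tau_n}+C^n .
$$
By (\ref{compare}), $Y^n+Z^n=(A^{[u]}-F^{[u]})^{\tau_n}$. By Lemma \ref{bdd},
(\ref{var}) and Lemma \ref{energy}(b), $Y^n$ is a martingale, $Z^n$ is
continuous, and
\begin{equation}\label{bounds}
\sup_xE_x[(Y^n_1)^2]<\infty,\qquad e^{E_n}(Z^n)=0 .
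\end{equation}
In particular, $Z^n$ has zero quadratic variation by Lemma \ref{energy}(c).

For $l>n$, the process $(Z^l-Z^n)^{\tau_n}=(Y^n-Y^l)^{\tau_n}$ is a martingale,
so it vanishes by Lemma \ref{uniq}. Hence $Y^{[u]}:=\lim_nY^n$ and
$Z^{[u]}:=\lim_nZ^n$ are local AFs that agree with $Y^n$ and $Z^n$ on
$\lb0,\tau_n\rb$. They belong to $\cM^{I(\zeta)}_{loc}$ and $\cL_c$,
respectively, and they satisfy (\ref{dec}).

The continuous part of $Y^n$ is $Y^{n,c}=(M^{[u_n],c})^{\tau_n}$. These
processes are consistent because the $Y^n$ are. Their limit is therefore a
local AF, and it is the continuous part of $Y^{[u]}$. The $E_n$-functional
$Y^{n,c}$ is continuous, so it is determined by the path strictly before
$\tau_n$ and is an AF of $X^{E_n}$. By (\ref{bounds}) and Lemma
\ref{energy}(a), it lies in $\dot\cM^{E_n}$. Thus the continuous part of
$Y^{[u]}$ lies in $\dot\cM_{loc}$.

For uniqueness, let $(Y',Z')$ be another such pair, and let $\{E_n'\}$ be a
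sequence for $Z'$ as in the definition of $\cL_c$. With $V=E_n\cap E_n'$, the
process $(Z^{[u]}-Z')^{\tau_V}=(Y'-Y^{[u]})^{\tau_V}$ is a local martingale,
and it vanishes by Lemma \ref{uniq}. Since $\{E_n\cap E_n'\}$ is admissible,
the two pairs agree on $I(\zeta)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{main} Assertion (ii).}
Use the same $\{E_n\}$. The assertions about $Y^{[u]}$ follow from
(\ref{bounds}) and Lemma \ref{energy}(a). In
$Z^n=(A^{[u_n]})^{\tau_n}-(M^{[u_n]})^{\tau_n}+C^n$, the first term is bounded.
The other two are square integrable by Lemma \ref{energy}(a) and (b). Finally,
$e^{E_n,*}(Z^{[u]})=0$ by (\ref{bounds}), because
$\bar h^{E_n,*}\le\bar h^{E_n}$. \hfill$\Box$

\section{Some Consequences}

For bounded elements of the domain, the large jumps need not be removed.

\begin{cor}
For any quasi-regular semi-Dirichlet form and any $v\in\DE_b$, there are
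$M^{[v]}\in\cM^{I(\zeta)}_{loc}$ and $N^{[v]}\in\cL_c$, unique up to
equivalence, with $A^{[v]}=M^{[v]}+N^{[v]}$ on $I(\zeta)$.
\end{cor}

\begin{proof}
Intersect an admissible sequence with the sets
$\{\hat h<n\}\cap\{1+U<nh\}$, where $U$ comes from Lemma \ref{bdd}. Then apply
Lemmas \ref{bdd}, \ref{energy} and \ref{uniq}.
\end{proof}

\begin{rem}
By Lemma \ref{alg}, (\ref{assum}) holds with $V_n=E$ and
$C_n(r)=8(1+K)^2r^2$. It can therefore also be deleted from
\cite[Theorem 1.4]{MSW}, which characterizes by condition (S) the functions
$u\in\DE_{loc}$ that admit a decomposition without the term $F^{[u]}$. The
stochastic integral of \cite[Section 3]{CMS} is constructed under a stronger
hypothesis on the form and is not considered here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFRS} Albeverio, S., Fan, R.Z., R\"ockner, M., Stannat, W.: A remark
on coercive forms and associated semigroups. Oper. Theory Adv. Appl. {\bf 78},
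1--8 (1995)

\bibitem{BC} Beznea, L., C\^{\i}mpean, I.: Invariant, super and
quasi-martingale functions of a Markov process. arXiv:1709.01864 (2017)

\bibitem{CMS} Chen, C.Z., Ma, L., Sun, W.: Stochastic calculus for Markov
processes associated with semi-Dirichlet forms. Tohoku Math. J. {\bf 70},
97--119 (2018). Numbering as in the June 2014 preprint arXiv:1406.2351

\bibitem{CJPS} \c{C}inlar, E., Jacod, J., Protter, P., Sharpe, M.J.:
Semimartingales and Markov processes. Z. Wahrsch. verw. Gebiete {\bf 54},
161--219 (1980)

\bibitem{Fi} Fitzsimmons, P.J.: On the quasi-regularity of semi-Dirichlet
forms. Potential Anal. {\bf 15}, 151--185 (2001)

\bibitem{Fu79} Fukushima, M.: A decomposition of additive functionals of finite
energy. Nagoya Math. J. {\bf 74}, 137--168 (1979)

\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M.: Dirichlet Forms and
Symmetric Markov Processes, 2nd edition. Walter de Gruyter (2011)

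\bibitem{HWY} He, S.W., Wang, J.G., Yan, J.A.: Semimartingale Theory and
Stochastic Calculus. Science Press, Beijing (1992)

\bibitem{HMS} Hu, Z.C., Ma, Z.M., Sun, W.: Extensions of L\'evy-Khintchine
formula and Beurling-Deny formula in semi-Dirichlet forms setting. J. Funct.
Anal. {\bf 239}, 179--213 (2006)

\bibitem{Ku08} Kuwae, K.: Maximum principles for subharmonic functions via
local semi-Dirichlet forms. Can. J. Math. {\bf 60}, 822--874 (2008)

\bibitem{Ku10} Kuwae, K.: Stochastic calculus over symmetric Markov processes
without time reversal. Ann. Probab. {\bf 38}, 1532--1569 (2010)

\bibitem{LY} Li, L., Ying, J.: Bivariate Revuz measures and the Feynman-Kac
formula on semi-Dirichlet forms. arXiv:1504.04992 (2015)

\bibitem{MMS} Ma, L., Ma, Z.M., Sun, W.: Fukushima's decomposition for
diffusions associated with semi-Dirichlet forms. Stoch. Dyn. {\bf 12}, 1250003
(2012)

\bibitem{MOR} Ma, Z.M., Overbeck, L., R\"ockner, M.: Markov processes
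associated with semi-Dirichlet forms. Osaka J. Math. {\bf 32}, 97--119 (1995)

\bibitem{MR92} Ma, Z.M., R\"ockner, M.: Introduction to the Theory of
(Non-Symmetric) Dirichlet Forms. Springer-Verlag (1992)

\bibitem{MSW} Ma, Z.M., Sun, W., Wang, L.F.: Fukushima type decomposition for
semi-Dirichlet forms. Tohoku Math. J. {\bf 68}, 1--27 (2016); arXiv:1402.4341.
Numbering as quoted in \cite{CMS}

\bibitem{Os} Oshima, Y.: Semi-Dirichlet Forms and Markov Processes. Walter de
Gruyter (2013)

\bibitem{RV} Russo, F., Vallois, P.: The generalized covariation process and
It\^o formula. Stochastic Process. Appl. {\bf 59}, 81--104 (1995)

\bibitem{Wa} Walsh, A.: Stochastic integration with respect to additive
functionals of zero quadratic variation. Bernoulli {\bf 19}, 2414--2436 (2013)

\end{thebibliography}
\end{document}
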